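\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem*{Thm*}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Crlr}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Conj}[Thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem*{Rem}{Remark}

\def\fF{\mathfrak{F}}
\def\fM{\mathfrak{M}}
\def\P{\mathbb{P}}
\def\Gm{\mathbb{G}_m}
\def\bir{\approx}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}

\title{Symmetric powers and the generalized Amitsur conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Krashen's extension of Amitsur's conjecture predicts that the generalized
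Severi-Brauer varieties $V_r(A)$ and $V_r(A')$ are birational whenever $A$ and
$A'$ have the same degree $n$ and generate the same subgroup of the Brauer
group. We study the middle case $r=n/2$, where the known reductions by
subfields stop.

We show that if $n=4m$ and $A$ has a separable quartic subfield, then
$V_{2m}(A)$ is birational to an explicit $m$-th symmetric power. This proves
the middle case of the conjecture for all nilpotent crossed products, and so
for all algebras over global and local fields. We also prove the conjecture for
every $r$ when $n=9$, and when $n=8$ and $A$ ceases to be a division algebra
over some separable extension of degree at most $4$. Finally, we reduce
Koll\'ar's conjecture on products of Severi-Brauer varieties to Amitsur's.
\end{abstract}

\section{Introduction}

Throughout, $F$ is an infinite field of any characteristic, and $X\bir Y$ means
that the varieties $X$ and $Y$ are birational over their field of definition.
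For a central simple $F$-algebra $A$ of degree $n$ and $0<r<n$, let $V_r(A)$ be
the variety of right ideals of dimension $rn$ in $A$, and let $F_r(A)$ be its
function field. We drop the subscript when $r=1$. The letter $l$ always denotes
an integer prime to $n$, and $A^l$ is the algebra of degree $n$ with Brauer
class $l[A]$. The $A^l$ are exactly the algebras of degree $n$ which generate
the same subgroup of $\Br(F)$ as $A$. Following \cite{Kr}, we say that
$(A,l)_r$ holds if $V_r(A)\bir V_r(A^l)$.

\begin{Conj}[Amitsur \cite{Am}]\label{amitsur}
$(A,l)_1$ holds for all $A$ and $l$.
\end{Conj}

\begin{Conj}[Krashen \cite{Kr}]\label{krashen}
$(A,l)_r$ holds for all $A$, $l$ and $r$.
\end{Conj}

In both conjectures the two varieties are easily seen to be stably birational,
so the problem is one of cancellation. Conjecture \ref{amitsur} was proved by
Amitsur for cyclic algebras and by Roquette \cite{Ro} for solvable crossed
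products. Tregub \cite{Tr} proved it for $l=2$, and Koll\'ar \cite{Ko} when $n$
is not a prime power.

Less is known for $r>1$. Krashen proved $(A,-1)_r$. He also proved a transfer
theorem, which uses a subfield $K\subset A$ with $r<n/[K:F]$ to replace $A$ by
two smaller algebras. Florence \cite{Fl} showed that $V_r(A)$ is birational to
the product of $V_{\gcd(r,n)}(A)$ with an affine space, and deduced further
cases from this.

Neither reduction reaches the middle variety $V_{n/2}(A)$. For $r=n/2$ the
inequality in the transfer theorem forces $K=F$. Moreover, if $A$ is a division
algebra of $2$-power degree, then $V_{n/2}(A)$ is incompressible \cite{Ma}, so
that no affine space can be split off. Our main result gives a decomposition of
a different kind.

\begin{Thm*}[\ref{sym} and \ref{reduction}]
Let $A$ have degree $4m$, let $K\subset A$ be a separable subfield of degree
$4$, and set $B=C_A(K)$. Let $\fF$ be the function field of $\tr_{K/F}V(B)$,
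and let $D$ be the $\fF$-algebra of degree $4$ Brauer equivalent to
$A\otimes\fF$. Then
\[
V_{2m}(A)\bir\Sym^m Z,
\]
where $Z$ is an $F$-variety with function field $\fF_2(D)$. Consequently
$(B,l)_1$ implies $(A,l)_{2m}$.
\end{Thm*}

This reduction lowers $r$ as well as $n$, and so it carries results on
Conjecture \ref{amitsur} over to Conjecture \ref{krashen}.

\begin{Thm*}[\ref{middle}]
Let $A$ have even degree $n$. Suppose $A$ has a subfield of degree $n$ which is
either Galois with nilpotent group, or a tower of separable quadratic
extensions. Then $(A,l)_{n/2}$ holds for every $l$.
\end{Thm*}

The geometric input is the classical decomposition of a general quadruple of
half-dimensional subspaces \cite{GP}. The same fact underlies Derksen's
Schubert problems with small Galois group (see \cite{Va}). Symmetric powers of
$V(A)$ itself were related to the varieties $V_r(A)$ by Krashen and Saltman
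\cite{KS}, but only up to a factor of affine space. The theorem above has no
such factor.

Quadruples of subspaces also produce subfields, and this has a consequence in
degree $8$, the smallest degree in which Conjecture \ref{amitsur} is open.

\begin{Thm*}[\ref{eight}]
Let $A$ have degree $8$, and suppose that $A\otimes K$ is not a division algebra
for some separable field extension $K/F$ of degree at most $4$. Then $(A,l)_r$
holds for all $l$ and $r$.
\end{Thm*}

We include two simpler reductions to Conjecture \ref{amitsur}. Theorem
\ref{congruence} treats $(A,l)_r$ when $l\equiv\pm1$ modulo $\gcd(r,n)$.
Theorem \ref{products} treats Koll\'ar's conjecture \cite{Ko} that two products
of Severi-Brauer varieties are birational if they have the same dimension and
their factors generate the same subgroup of $\Br(F)$.

We do not settle either of Conjectures \ref{amitsur} and \ref{krashen} in full.
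In particular, we do not decide the first for the generic algebra of degree
$8$, nor the second for cyclic algebras with $(n,r)=(25,5)$, $(27,9)$ or
$(32,8)$.

\subsection{New cases of the conjectures}

\begin{Crlr}\label{global}
Let $F$ be a global field or a nonarchimedean local field. Then $(A,l)_r$ holds
for all $A$ and $l$ whenever $r=n/2$ or $\gcd(r,n)\in\{1,2,3,4,6\}$. In
particular, Conjecture \ref{krashen} holds over $F$ in every prime power degree
less than $25$.
\end{Crlr}

\begin{proof}
Every central simple algebra over such a field is cyclic. Apply Theorem
\ref{middle} and Corollary \ref{small}.
\end{proof}

\begin{Crlr}\label{classification}
Let $F$ be a global field, a nonarchimedean local field, or the function field
of a complex surface. Let $A$ and $A'$ be central division algebras of degree
$n=2^k$. Then $V_{n/2}(A)\bir V_{n/2}(A')$ if and only if $[A]$ and $[A']$
generate the same subgroup of $\Br(F)$.
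\end{Crlr}

\begin{proof}
Necessity is Lemma \ref{converse}. By Corollary \ref{global}, it remains to
prove sufficiency for surfaces. By de Jong's theorem \cite{dJ}, index equals
exponent over every finite extension of $F$. The class $2^{k-1}[A]$ therefore
has index $2$, and is split by a separable quadratic extension $K$. The
exponent of $A\otimes K$, and hence its index, divides $2^{k-1}$, so $K$ embeds
in $A$. Repeating this with $C_A(K)$ gives a tower of quadratic extensions to
which Theorem \ref{middle} applies.
\end{proof}

\begin{Crlr}
Let $A$ be a division algebra of degree $n=2^k$ over any infinite field $F$.
There is an extension $F'/F$ of odd degree such that $(A\otimes F',l)_{n/2}$
holds for every $l$.
\end{Crlr}

\begin{proof}
Let $L$ be a separable maximal subfield, with Galois closure $N$. Let $F'$ be
the fixed field of a Sylow $2$-subgroup of $\mathrm{Gal}(N/F)$. Then
$L\otimes F'$ is a field contained in the Galois $2$-extension $N/F'$, so it is
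a tower of quadratic extensions of $F'$. Apply Theorem \ref{middle}.
\end{proof}

\begin{Crlr}
Suppose that every Brauer class of exponent $2$ over a separable quartic
extension of $F$ has index at most $4$. Then Conjectures \ref{amitsur} and
\ref{krashen} hold for all $F$-algebras of degree $8$.
\end{Crlr}

\begin{proof}
If $A$ has exponent at most $4$, then $A^l$ is $A$ or $A^{op}$, and we use
$(A,-1)_r$. Otherwise $2[A]$ has exponent $4$. Its index is also $4$, since it
divides both $8$ and the degree $28$ of $\lambda^2A$. Choose a separable quartic
field $K$ splitting $2[A]$. Then $A\otimes K$ has exponent at most $2$, hence
index at most $4$, and Theorem \ref{eight} applies.
\end{proof}

\begin{Rem}
By Saltman's theorem \cite{Sa}, the hypothesis of the last corollary holds for
function fields of curves over $p$-adic fields with $p$ odd.
\end{Rem}

\section{Preliminaries}

Varieties are quasi-projective and geometrically integral. We write $F_s$ for a
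separable closure of $F$. A rational map defined over $F$ is birational as soon
as it is birational over $F_s$.

\subsection{Generalized Severi-Brauer Varieties}

Fix an isomorphism $A\otimes F_s\cong\End(V)$. Sending a right ideal to the sum
of the images of its elements identifies $V_r(A)_{F_s}$ with the Grassmannian
$\Gr(r,V)$. An element $\sigma$ of $\mathrm{Gal}(F_s/F)$ acts on $\End(V)$ as
conjugation by a $\sigma$-semilinear bijection $u_\sigma$ of $V$, and it acts on
$\Gr(r,V)$ by $S\mapsto u_\sigma S$.

The variety $V_r(A)$ has an $F$-point if and only if $\ind A$ divides $r$, and
in that case it is rational \cite{Bl}. A field extension $K/F$ of degree $k$
dividing $n$ embeds in $A$ if and only if $\ind(A\otimes K)$ divides $n/k$. Its
centralizer $B$ is then the $K$-algebra of degree $n/k$ with class
$[A\otimes K]$. It follows that $K$ also embeds in $A^l$, with centralizer
$B^l$.

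We use the following cases of the conjectures.

\begin{Thm}\label{known}
Let $A$ be central simple of degree $n$.
\begin{enumerate}
\item[(a)] {\rm(Krashen \cite{Kr})} $(A,-1)_r$ holds for every $r$.
\item[(b)] {\rm(Roquette \cite{Ro})} If $A$ has a Galois subfield of degree $n$
with solvable group, then $(A,l)_1$ holds for every $l$.
\item[(c)] {\rm(Tregub \cite{Tr})} If $n$ is odd, then $(A,2)_1$ holds.
\end{enumerate}
\end{Thm}

By (a), both conjectures hold in degrees $2$ and $4$. The next lemma is a
special case of a theorem of De Clercq \cite{DC}. We include the short proof.

\begin{Lem}\label{converse}
Let $A$ and $A'$ be division algebras of degree $2r=2^k$ with
$V_r(A)\bir V_r(A')$. Then $[A]$ and $[A']$ generate the same subgroup of
$\Br(F)$.
\end{Lem}

\begin{proof}
Put $\alpha=[A]$ and $\alpha'=[A']$. The index reduction formula \cite{MPW}
states that
\[
\ind\big(\alpha'_{F_r(A)}\big)
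=\gcd_{1\le i\le 2r}\ \frac{r}{\gcd(i,r)}\,\ind(\alpha'+i\alpha).
\]
The left side divides $r$, and every term on the right is a power of $2$. Hence
$\ind(\alpha'+i\alpha)$ divides $\gcd(i,r)$ for some $i$. Likewise
$\ind(\alpha+j\alpha')$ divides $\gcd(j,r)$ for some $j$. By symmetry we may
assume that $\gcd(i,r)$ divides $\gcd(j,r)$.

Then $j(\alpha'+i\alpha)=0$, so $\alpha+j\alpha'=(1-ij)\alpha$. This class has
index at most $r$, so $1-ij$ is even and $i$ is odd. Thus $\gcd(i,r)=1$, and
$\alpha'=-i\alpha$.
\end{proof}

\subsection{Transfers and Varieties of Transversals}\label{transversals}

For a finite separable extension $K/F$, we write $\tr_{K/F}$ for the transfer,
or Weil restriction. It takes open immersions to open immersions. It therefore
takes birational $K$-varieties to birational $F$-varieties, and rational
varieties to rational varieties.

Let $K\subset A$ be a separable subfield of degree $k$, and set $B=C_A(K)$. The
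primitive idempotents of $K\otimes F_s$ give a decomposition
\[
V=V_1\oplus\dots\oplus V_k,\qquad \dim V_j=n/k,
\]
whose summands are permuted by the $u_\sigma$. We have
$B\otimes_FF_s=\prod_j\End(V_j)$, so $W=\tr_{K/F}V(B)$ becomes
$\prod_j\P(V_j)$ over $F_s$. The rule
$(\ell_1,\dots,\ell_k)\mapsto\ell_1\oplus\dots\oplus\ell_k$ commutes with the
$u_\sigma$, and so defines an $F$-morphism $W\to V_k(A)$.

\begin{Def}
For $0<s<k$, let $Z_s(A,K)\subset W\times V_s(A)$ be the incidence variety whose
points over $F_s$ are the tuples $(\ell_1,\dots,\ell_k;P)$ with
$P\subset\ell_1\oplus\dots\oplus\ell_k$.
\end{Def}

Over $F_s$ this is a Grassmann bundle on $\prod_j\P(V_j)$, so it is a smooth
projective variety.

\begin{Lem}\label{Z}
Let $\fF=F(W)$. There is an $\fF$-algebra $D$ of degree $k$, Brauer equivalent
to $A\otimes\fF$, such that $Z_s(A,K)$ has function field $\fF_s(D)$. If $k$ is
$2$ or $4$ and $(B,l)_1$ holds, then $Z_s(A,K)\bir Z_s(A^l,K)$.
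\end{Lem}

\begin{proof}
The image in $V_k(A)$ of the generic point of $W$ is a right ideal $eA_\fF$,
where $e$ is an idempotent of rank $k$. Put $D=eA_\fF e$. The generic fiber of
$Z_s(A,K)\to W$ is the variety of right ideals $J\subset eA_\fF$ of dimension
$sn$. The map $J\mapsto Je$ identifies it with $V_s(D)$, as one checks after
splitting $A$. This proves the first statement.

Let $\fF'$ and $D'$ be the corresponding objects for $A^l$. If $(B,l)_1$ holds,
applying the transfer gives an $F$-isomorphism $\fF'\cong\fF$. This isomorphism
carries $D'$ to an algebra of degree $k$ with class $l[A\otimes\fF]$, that is,
to $D^l$. Since $k$ is $2$ or $4$, we have $\fF_s(D)\cong\fF_s(D^l)$ by Theorem
\ref{known}(a).
\end{proof}

For $s=1$ this recovers a case of the reduction of Roquette and Krashen. Here
and below, $(B,l)_1$ is regarded as true when $B=K$.

\begin{Crlr}\label{tower}
If $[K:F]$ is $2$ or $4$, then $(B,l)_1$ implies $(A,l)_1$.
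\end{Crlr}

\begin{proof}
The projection $Z_1(A,K)\to V(A)$ is birational: its inverse takes a general
line $P$ to $(\ell_1,\dots,\ell_k;P)$, where $\ell_j$ is the image of $P$ in
$V_j$. The same holds for $A^l$, and Lemma \ref{Z} applies.
\end{proof}

\section{The Case of $l\equiv\pm1$ Modulo $\gcd(r,n)$}

As in Florence's work \cite{Fl}, we view $V_r(A)$ as the twist of a
Grassmannian by a torsor under a maximal torus.

\begin{Thm}\label{congruence}
Let $L\subset A$ be an \'etale subalgebra of degree $n$, and let $0<r<n$. There
are a regular field extension $\fM/F$ and a central simple $\fM$-algebra $A'$ of
degree $n$ containing $L\otimes\fM$ with the following property. For every
$l\equiv\pm1\pmod{\gcd(r,n)}$,
\[
(A',l)_1\implies(A,l)_r.
\]
\end{Thm}

\begin{proof}
Let $T=(\tr_{L/F}\Gm)/\Gm$, a maximal torus of $\mathrm{PGL}(L)$. For any field
extension $F'/F$, the connecting homomorphism identifies $H^1(F',T)$ with the
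group of Brauer classes over $F'$ split by $L\otimes F'$. Twisting
$\End(L)\otimes F'$ by such a class $\xi$ gives the algebra $A_\xi$ of degree
$n$ and class $\xi$. It contains $L\otimes F'$, because $T$ centralizes $L$.
Twisting $\Gr(s,L)$ by $\xi$ gives $V_s(A_\xi)$. In particular, since $T$ is
open in $\P(L)$, the $T$-torsor with class $\xi$ is open in $V(A_\xi)$.

The torus $T$ acts freely on the open subset of $\Gr(r,L)$ where, over $F_s$,
all Pl\"ucker coordinates with respect to the primitive idempotents of $L$ are
nonzero. Indeed, if $(t_1,\dots,t_n)$ fixes such a point, then the products
$\prod_{i\in I}t_i$ with $|I|=r$ are all equal, and hence so are the $t_i$.
There is therefore a dense open $T$-stable subset $U\subset\Gr(r,L)$ which is a
$T$-torsor over a variety $M$. Let $\fM=F(M)$, and let $\beta\in H^1(\fM,T)$ be
the class of the generic fiber.

Since $T$ is commutative, the twist of $U$ by $\xi\in H^1(F,T)$ is again a
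$T$-torsor over $M$, and its generic fiber has class $\xi+\beta$. Hence there is
an isomorphism of extensions of $F$
\begin{equation}\label{fibration}
F_r(A_\xi)\cong\fM(A_{\xi+\beta}).
\end{equation}
Next twist $U_\fM$ by $-\beta$. The fiber over the tautological point of
$M(\fM)$ becomes the trivial torsor. Thus $V_r(A_{-\beta})$ has an $\fM$-point,
and $\ind\beta$ divides $r$. It also divides $n$, so $\gcd(r,n)\,\beta=0$.

Put $\alpha=[A]$ and $A'=A_{\alpha+\beta}$. If $l\equiv1\pmod{\gcd(r,n)}$, then
$l\alpha+\beta=l(\alpha+\beta)$. By \eqref{fibration},
\[
F_r(A)\cong\fM(A'),\qquad F_r(A^l)\cong\fM\big((A')^l\big),
\]
which gives the claim. If $l\equiv-1$, we apply this to $-l$. By Theorem
\ref{known}(a), replacing $l$ by $-l$ changes neither the hypothesis nor the
conclusion.
\end{proof}

\begin{Crlr}\label{small}
The statement $(A,l)_r$ holds for every $l$ in each of the following cases.
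\begin{enumerate}
\item[(a)] $A$ has a Galois subfield of degree $n$ with solvable group, and
$\gcd(r,n)\in\{1,2,3,4,6\}$.
\item[(b)] $n$ is a power of $3$ and $9\nmid r$.
\end{enumerate}
In particular, Conjecture \ref{krashen} holds for every algebra of degree $9$.
\end{Crlr}

\begin{proof}
In both cases the only units modulo $\gcd(r,n)$ are $\pm1$. In case (a), take
$L$ to be the given subfield. Since $\fM/F$ is regular, $L\otimes\fM$ is a Galois
field extension of $\fM$ with the same group, and Theorem \ref{known}(b) applies
to $A'$. In case (b), the units modulo $n$ are generated by $2$, and we apply
Theorem \ref{known}(c) to the powers of $A'$.
\end{proof}

\section{The Case of Products}

Koll\'ar \cite{KoC} and Hogadi \cite{Ho} studied products of Severi-Brauer
varieties of dimension at most $2$. An exchange argument reduces the general
case to that of a single factor. For $\alpha\in\Br(F)$, write $V(\alpha)$ for the
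Severi-Brauer variety of the division algebra with class $\alpha$.

We use two known facts. First, $V(A)\bir V([A])\times\P^N$ for some $N$. Second,
if $A$ and $A'$ have coprime degrees, then
$V(A\otimes A')\bir V(A)\times V(A')\times\P^N$ for some $N$ \cite{Fl,Ko}.

\begin{Thm}\label{products}
Let $X$ and $Y$ be products of Severi-Brauer varieties, with $\dim X=\dim Y$,
whose factors generate the same subgroup $G\subset\Br(F)$. Suppose that
Conjecture \ref{amitsur} holds for the division algebras of prime power degree
with class in $G$. Then $X\bir Y$.
\end{Thm}

\begin{proof}
It suffices to show that $X\bir X_0\times\P^N$ for some $N$, where $X_0$ depends
only on $G$. By the two facts above, we may treat one prime at a time. So assume
that $G$ is a $p$-group and that $X=\prod_jV(\alpha_j)$.

Choose $\gamma_1,\gamma_2,\dots$ in turn so that $\gamma_t$ has the least index
among the elements of $G$ outside
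\[
H_t=pG+\langle\gamma_1,\dots,\gamma_{t-1}\rangle.
\]
Stop when $H_{s+1}=G$. Then $\gamma_1,\dots,\gamma_s$ generate $G$. Put
$X_0=\prod_tV(\gamma_t)$.

Suppose inductively that for some $t\le s$, after renaming the $\alpha_j$, we
have
\[
X\bir\prod_{i<t}V(\gamma_i)\times\prod_jV(\alpha_j)\times\P^N,
\]
where the displayed classes generate $G$. Write
$\gamma_t=\sum_{i<t}c_i\gamma_i+\sum_ja_j\alpha_j$. Some term $a_j\alpha_j$ lies
outside $H_t$. For this $j$ we have $p\nmid a_j$ and $\alpha_j\notin H_t$, so
$\ind\gamma_t$ divides $\ind\alpha_j$. Let $C$ be the algebra of degree
$\ind\alpha_j$ with class $\gamma_t$.

By hypothesis, $V(\alpha_j)\bir V(a_j\alpha_j)$. Over the function field of the
product of all the other factors we have $a_j\alpha_j=\gamma_t$, and so there
$V(a_j\alpha_j)\cong V(C)$. We may therefore replace the factor $V(\alpha_j)$ by
$V(C)$, and then by the product of $V(\gamma_t)$ with a projective space. The new
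classes still generate $G$, because $p\nmid a_j$.

After $s$ steps, $X$ is birational to the product of $X_0$ with Severi-Brauer
varieties whose classes lie in $G$. These become projective spaces over
$F(X_0)$.
\end{proof}

\begin{Crlr}
Koll\'ar's conjecture on products is equivalent to Conjecture \ref{amitsur}. It
holds over global and nonarchimedean local fields, and over any infinite field
when all the factors have dimension at most $6$.
\end{Crlr}

\begin{proof}
Conjecture \ref{amitsur} is the case of one factor, and it holds for cyclic
algebras. If the factors have dimension at most $6$, every nonzero element of
$G$ of prime power order has order $2$, $3$, $4$, $5$ or $7$. The units modulo
these numbers are generated by $-1$, together with $2$ in the odd cases. Apply
Theorem \ref{known}(a) and (c).
\end{proof}

\section{The Symmetric Power Theorem and Corollaries}

\begin{Thm}\label{sym}
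Let $A$ be a central simple $F$-algebra.
\begin{enumerate}
\item[(a)] If $\deg A=4m$ and $K\subset A$ is a separable subfield of degree $4$,
then
\[
V_{2m}(A)\bir\Sym^mZ_2(A,K).
\]
\item[(b)] If $A=Q\otimes B$, where $\deg Q=2$ and $\deg B=m$, then
\[
V_m(A)\bir\Sym^m\big(V(Q)\times V(B)\big).
\]
\end{enumerate}
\end{Thm}

\begin{Rem}
In (a), the variety $Z_2(A,K)$ has dimension $4(m-1)+4=4m$, so both sides have
dimension $4m^2$. The extension $K/F$ need not be Galois.
\end{Rem}

We postpone the proof to Section \ref{proof} and first draw the consequences.

\begin{Crlr}\label{reduction}
Let $A$ have degree $n$. Suppose that either $B=C_A(K)$ for a separable quartic
subfield $K$, or $A=Q\otimes B$ for a quaternion algebra $Q$. Then $(B,l)_1$
implies $(A,l)_{n/2}$.
\end{Crlr}

\begin{proof}
Birational varieties have birational symmetric powers. In the first case,
Theorem \ref{sym}(a) and Lemma \ref{Z} give
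\[
V_{2m}(A)\bir\Sym^mZ_2(A,K)\bir\Sym^mZ_2(A^l,K)\bir V_{2m}(A^l).
\]
In the second case $l$ is odd, so $A^l\cong Q\otimes B^l$. We argue in the same
way with Theorem \ref{sym}(b).
\end{proof}

\begin{Thm}\label{middle}
Let $A$ have even degree $n$, and let $L\subset A$ be a subfield of degree $n$.
Suppose that either
\begin{enumerate}
\item[(a)] $L/F$ is Galois with nilpotent group $G$, or
\item[(b)] $L/F$ is a tower of separable quadratic extensions.
\end{enumerate}
Then $(A,l)_{n/2}$ holds for every $l$.
\end{Thm}

\begin{proof}
(a) Suppose first that $4$ divides $n$. Being nilpotent, $G$ has a subgroup $H$
of index $4$. Let $K=L^H$ and $B=C_A(K)$. Then $L/K$ is a solvable Galois maximal
subfield of $B$. So $(B,l)_1$ holds by Theorem \ref{known}(b), and Corollary
\ref{reduction} applies.

Now suppose that $n=2m$ with $m$ odd. The primary decomposition gives
$A=Q\otimes B$ with $\deg Q=2$ and $\deg B=m$. Let $L'$ be the fixed field of the
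Sylow $2$-subgroup of $G$. It is a solvable Galois extension of $F$ of degree
$m$. The field $L$ splits $B$, and $[L:L']=2$ is prime to $m$, so $L'$ splits
$B$. Hence $L'$ embeds in $B$, and we conclude as before.

(b) There is nothing to prove if $n=2$. Otherwise let $K$ be the field of degree
$4$ in the tower, and let $B=C_A(K)$. Applying Corollary \ref{tower} to each
quadratic step between $K$ and $L$ gives $(B,l)_1$. Now apply Corollary
\ref{reduction}.
\end{proof}

\begin{Crlr}
If $A$ has degree $16$ and has a separable subfield $K$ of degree $4$, then
$(A,l)_r$ holds for all $l$ and $r$.
\end{Crlr}

\begin{proof}
The centralizer of $K$ has degree $4$, so Corollary \ref{reduction} covers
$r=8$. For every other $r$, the integer $\gcd(r,16)$ divides $4$. Apply Theorem
\ref{congruence} with an \'etale subalgebra $L$ containing $K$. The resulting
algebra $A'$ contains the quartic field $K\otimes\fM$, whose centralizer has
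degree $4$. So $(A',l)_1$ holds by Corollary \ref{tower}.
\end{proof}

For degree $8$ we need a way to find subfields. In the next statement, the field
$K$ is not assumed to embed in $A$.

\begin{Prop}\label{subfield}
Let $A$ be a division algebra of degree $2m$. Suppose that $\ind(A\otimes K)$
divides $m$ for some separable field extension $K/F$ of degree $4$. Then $A$ has
a separable subfield of degree $m$.
\end{Prop}

\begin{proof}
The $K$-variety $V_m(A\otimes K)$ is rational, and so is its transfer $R$ to
$F$. Over $F_s$, the variety $R$ becomes $\Gr(m,V)^4$. An $F$-point of $R$ gives
four subspaces $W_1,\dots,W_4$ of $V$ which are permuted by the $u_\sigma$.

Since $F$ is infinite, the $F$-points of $R$ are dense in $R_{F_s}$. We may
therefore choose one satisfying the following nonempty open conditions:
\begin{itemize}
\item $V=W_1\oplus W_2$;
\item $W_3$ and $W_4$ are the graphs of isomorphisms $f,g:W_1\to W_2$;
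\item $f^{-1}g$ has separable characteristic polynomial.
\end{itemize}
The algebra
\[
E_s=\{x\in\End(V)\mid xW_j\subset W_j\text{ for }j=1,\dots,4\}
\]
is stable under the Galois group, so it descends to a subalgebra $E\subset A$.
An element of $E_s$ is a pair $(x_1,x_2)\in\End(W_1)\times\End(W_2)$ with
$x_2=fx_1f^{-1}=gx_1g^{-1}$. Hence $E_s$ is isomorphic to the centralizer of
$f^{-1}g$ in $\End(W_1)$, which is $F_s^m$. So $E$ is \'etale of degree $m$. It is
a field because $A$ is a division algebra.
\end{proof}

\begin{Rem}
When $m=2$, any separable maximal subfield can serve as $K$. One recovers
Albert's theorem that a division algebra of degree $4$ has a quadratic subfield.
Geometrically, that subfield comes from the two transversals to four conjugate
lines in $\P^3$.
\end{Rem}

\begin{Thm}\label{eight}
Let $A$ have degree $8$, and suppose that $A\otimes K$ is not a division algebra
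for some separable field extension $K/F$ of degree at most $4$. Then $(A,l)_r$
holds for all $l$ and $r$.
\end{Thm}

\begin{proof}
If $A$ is not a division algebra, its exponent divides $4$, and Theorem
\ref{known}(a) suffices. Otherwise $[K:F]$ is $2$ or $4$. In the first case $K$
embeds in $A$, and in the second Proposition \ref{subfield} applies. Either way,
$A$ has a separable subfield $E$ of degree $2$ or $4$.

Apply Theorem \ref{congruence} with a separable maximal subfield $L$ containing
$E$. The resulting algebra $A'$ contains the field $E\otimes\fM$, whose
centralizer has degree $4$ or $2$. So $(A',l)_1$ holds by Corollary \ref{tower}.
Since $\gcd(r,8)$ divides $4$, the congruence condition on $l$ is automatic.
\end{proof}

\section{Proof of the Symmetric Power Theorem}\label{proof}

We begin with part (a) of Theorem \ref{sym}. Write $Z=Z_2(A,K)$. As in Section
\ref{transversals}, we have
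\[
V=V_1\oplus V_2\oplus V_3\oplus V_4,\qquad\dim V_j=m.
\]
The idea is that a general subspace of dimension $2m$ contains exactly $m$ planes
coming from $Z$, and is their direct sum.

\subsection{Definition of the Map}

A point of $Z$ determines a right ideal of dimension $2n$. On the open subset of
$Z^m$ where the $m$ resulting ideals are independent, their sum is a right ideal
of dimension $2mn$. We will see below that this open subset is nonempty. Taking
the sum is defined over $F$ and is invariant under the symmetric group $S_m$. It
therefore gives a rational map of $F$-varieties
\[
\Sigma:\Sym^mZ\dashrightarrow V_{2m}(A).
\]
Over $F_s$ it sends planes $P^1,\dots,P^m$ to $P^1\oplus\dots\oplus P^m$.

It is enough to prove that $\Sigma$ is birational over $F_s$, and we work over
$F_s$ from now on. In particular, the open sets below need not be Galois stable.

\subsection{Coordinates over the Separable Closure}

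Let $U\subset\Gr(2m,V)$ be the set of subspaces of the form
\[
S=\{(x,\ y,\ ax+by,\ cx+dy)\mid x\in V_1,\ y\in V_2\},
\]
where
\[
a:V_1\to V_3,\qquad b:V_2\to V_3,\qquad c:V_1\to V_4,\qquad d:V_2\to V_4
\]
are isomorphisms and the automorphism
\[
\lambda=c^{-1}d\,b^{-1}a
\]
of $V_1$ has separable characteristic polynomial. This is an open subset of a
standard affine chart of the Grassmannian. It is nonempty, because $a$, $b$, $c$
and $\lambda$ may be chosen freely.

Let $\widetilde U\to U$ parametrize the orderings $(t_1,\dots,t_m)$ of the
eigenvalues of $\lambda$. Because the characteristic polynomial is separable,
this is an $S_m$-torsor in every characteristic. On $\widetilde U$, the kernels
of the maps $\lambda-t_i$ are line subbundles of the trivial bundle $V_1$, and
$V_1$ is their direct sum.

In the same way, let $Z^\circ\subset Z$ be the open set of tuples
$(\ell_1,\dots,\ell_4;P)$ with
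\[
P=\{(x,\ y,\ a_0x+b_0y,\ c_0x+d_0y)\mid x\in\ell_1,\ y\in\ell_2\},
\]
where
\[
a_0:\ell_1\to\ell_3,\qquad b_0:\ell_2\to\ell_3,\qquad
c_0:\ell_1\to\ell_4,\qquad d_0:\ell_2\to\ell_4
\]
are isomorphisms. The composite $c_0^{-1}d_0b_0^{-1}a_0$ is a scalar, and defines
a surjective morphism $t:Z^\circ\to\Gm$. Its value may be prescribed
independently of the lines $\ell_j$.

Finally, let $Y\subset(Z^\circ)^m$ be the set of tuples
$z^i=(\ell^i_1,\dots,\ell^i_4;P^i)$, $1\le i\le m$, such that
\[
V_j=\ell_j^1\oplus\dots\oplus\ell_j^m\quad\text{for }j=1,\dots,4
\]
and the scalars $t(z^1),\dots,t(z^m)$ are distinct. It is a nonempty
$S_m$-stable open subset of the irreducible variety $Z^m$.

\subsection{The Inverse Map}

\begin{Lem}\label{inverse}
The sum of the planes $P^i$ defines a morphism $Y\to U$. It lifts to an
$S_m$-equivariant isomorphism $Y\to\widetilde U$.
\end{Lem}

\begin{proof}
Take a point $(z^1,\dots,z^m)$ of $Y$, and let $a_0^i,b_0^i,c_0^i,d_0^i$ be the
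maps describing $P^i$. Set
\[
a=\bigoplus_ia_0^i,\qquad b=\bigoplus_ib_0^i,\qquad
c=\bigoplus_ic_0^i,\qquad d=\bigoplus_id_0^i.
\]
These are isomorphisms between the appropriate spaces $V_j$. The sum of the
$P^i$ is direct, and it is the subspace $S$ with coordinates $a,b,c,d$. The
operator $\lambda$ acts on $\ell_1^i$ as the scalar $t(z^i)$. So $S$ lies in $U$,
and $\big(S;t(z^1),\dots,t(z^m)\big)$ is a point of $\widetilde U$.

Conversely, given a point $(S;t_1,\dots,t_m)$ of $\widetilde U$, set
\[
\ell_1^i=\ker(\lambda-t_i),\qquad
\ell_2^i=b^{-1}a\,\ell_1^i,\qquad
\ell_3^i=a\,\ell_1^i,\qquad
\ell_4^i=c\,\ell_1^i.
\]
For each $j$, the space $V_j$ is the direct sum of the lines $\ell_j^i$. By
construction, $a$, $b$ and $c$ restrict to isomorphisms between the lines with
upper index $i$. So does $d$, because
\[
d\,\ell_2^i=d\,b^{-1}a\,\ell_1^i=c\lambda\,\ell_1^i=c\,\ell_1^i=\ell_4^i.
\]
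These four restrictions define a point $z^i\in Z^\circ$ with $t(z^i)=t_i$, and
$(z^1,\dots,z^m)$ lies in $Y$.

Both constructions make sense for points with values in any commutative
$F_s$-algebra, with lines replaced by direct summands of rank one. They are
therefore morphisms. They are inverse to each other, and they commute with
permutations of the index $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sym}]
By Lemma \ref{inverse}, the map $\Sigma$ restricts over $F_s$ to an isomorphism
\[
Y/S_m\cong\widetilde U/S_m=U.
\]
These are dense open subsets of $\Sym^mZ$ and $\Gr(2m,V)$. This proves (a).

For (b), the Segre embedding $V(Q)\times V(B)\to V(A)$ and the sum of ideals
define a rational map of $F$-varieties
\[
\Sym^m\big(V(Q)\times V(B)\big)\dashrightarrow V_m(A).
\]
Over $F_s$, write $B\otimes F_s=\End(V_0)$ and $V=F_s^2\otimes V_0=V_0\oplus V_0$.
The point $\big((1:t),\ell\big)$ of $\P^1\times\P(V_0)$ corresponds to the line
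$\{(x,tx)\mid x\in\ell\}$.

Consider $m$ such points, with the $t_i$ distinct and $V_0=\bigoplus_i\ell^i$.
The corresponding lines span the graph of the endomorphism $\lambda$ of $V_0$
which acts on $\ell^i$ as $t_i$. The points are recovered from $\lambda$ and an
ordering of its eigenvalues, since $\ell^i=\ker(\lambda-t_i)$. As in (a), passing
to the quotient by $S_m$ gives an isomorphism from a dense open subset of the
symmetric power onto the open subset of $\Gr(m,V)$ consisting of graphs of
endomorphisms with separable characteristic polynomial.
\end{proof}

\end{document}
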